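\documentclass[reqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\rrho}{\sqrt{\rho}}
\newcommand{\rn}{\rho_n}
\newcommand{\rrn}{\sqrt{\rho_n}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes-Korteweg equations: a short existence proof]
{A short proof of global existence for the Navier-Stokes-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Spirito proved that the Navier-Stokes-Korteweg equations with
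degenerate viscosity and constant capillarity have global finite energy weak
solutions on the three-dimensional torus, for large data and with vacuum
allowed. We give a short, self-contained proof of this theorem. The
approximating system is an ordinary differential equation: density and momentum
are trigonometric polynomials, and the energy and BD entropy identities hold
exactly. The limit is identified by one truncation, which acts on the density
alone. The proof uses no drag terms, no higher order regularization, no
truncation of the velocity and no commutator estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a new proof that finite energy weak solutions exist on $(0,T)\times\T$,
for every $T>0$, for the Navier-Stokes-Korteweg system
\begin{align}
&\partial_t\rho+\dive(\rho u)=0,\qquad\rho\geq0,\label{eq:mass}\\
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^{\gamma}
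-\dive(\rho Du)-\rho\nabla\Delta\rho=0,\label{eq:mom}
\end{align}
subject to
\begin{equation}\label{eq:id}
\rho|_{t=0}=\rho^0,\qquad(\rho u)|_{t=0}=\rho^0u^0.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $\gamma>1$ is
fixed. Among the capillary fluids of Korteweg type \cite{DS}, this is the one
with viscosity coefficient $\rho$ and constant capillarity coefficient.

Two {\em a priori} estimates are available: the energy and the
Bresch-Desjardins (BD) entropy \cite{BD,BDL}. They control $u$ and $\nabla u$
only with the weight $\rrho$, so along a sequence of solutions the flux
$\rho u\otimes u$ might concentrate near the vacuum. Bresch, Desjardins and Lin
\cite{BDL} avoided the problem through a notion of solution in which test
functions carry a factor $\rho$; see also \cite{J}. Existence with ordinary
test functions is due to Antonelli and Spirito \cite{AS}, following their
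compactness result \cite{AS3}. They start from weak solutions of a system with
two drag terms and a quantum capillarity term, whose construction is referred
to \cite{VY2,BD}. Using the commutator lemma of DiPerna and Lions, they
renormalize these solutions in the velocity, as Lacroix-Violet and Vasseur
\cite{LV} had done for quantum fluids. They then truncate the density too, and
balance the two truncation scales. J\"ungel and Philipp \cite{JP} recently
extended the theorem, by the same strategy, to capillarity coefficients
$\rho^\alpha$ with $-1\leq\alpha\leq0$. They write out the construction, which
involves a Galerkin dimension and five further parameters, removed in four
successive limits.

Our proof replaces both the construction and the compactness argument. It rests
on two observations.

The first is that a Galerkin scheme can preserve the BD entropy exactly. We
look for $\rho$ and $m=\rho u$ in one space of trigonometric polynomials, and
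we divide \eqref{eq:mom} by $\rho$ before projecting it. The continuity
equation is linear in $(\rho,m)$ and needs no modification. The multipliers for
the energy and the BD entropy become $m$ and $m+\nabla\rho$, and both belong to
the Galerkin space. A convex penalty in the internal energy keeps $\rho$
positive. Thus one ordinary differential equation yields smooth global
approximating solutions with all the required bounds.

The second is that the velocity need not be truncated. If \eqref{eq:mom} is
multiplied by $\beta(\rho)$, the cost of moving this factor inside the
derivatives is
\begin{equation}\label{eq:key}
\rho\beta'(\rho)\,\big(\rho u\dive u+Du\,\nabla\rho+\Delta\rho\,\nabla\rho\big).
\end{equation}
The two {\em a priori} estimates bound the bracket in $L^1$. For
$\beta(\rho)=\chi(\delta\log\rho)$ with $\chi$ a cutoff function, the error
\eqref{eq:key} is therefore $O(\delta)$, uniformly along the approximating
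sequence. All the other terms live where $\rho$ is bounded above and away from
zero, and there the velocity is compact.

Several ingredients come from earlier work. Egger \cite{E} used a Galerkin
method in $(\rho,m)$, with the momentum equation divided by $\rho$, to obtain
an exact energy balance for flows in pipe networks. Our penalty is a variant of
the cold pressure of Bresch and Desjardins \cite{BD2}. Density-dependent test
functions go back to \cite{BDL}, and logarithmic cutoffs are a classical
device. The momentum equation multiplied by a cutoff of $\rho$ appears in
\cite{VY1,LV,AS}, where it serves to justify nonlinear operations on $u$. From
\cite{LV} we also take the plan of passing to the limit in a truncated equation
whose remainder is only estimated in $L^1$. To our knowledge, the new points
are that this type of Galerkin scheme carries the BD entropy, and that the
density cutoff suffices by itself if it is kept during the passage to the
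limit.

We mention some related results. Without capillarity, compactness was obtained
in \cite{MV} from an additional estimate on the velocity, and existence was
proved in \cite{VY1,LX}. For the quantum Navier-Stokes equations see
\cite{J,AS1,LV}, and see \cite{CCC} for a finite volume scheme that preserves a
BD entropy inequality. No result from any of the papers cited in this
introduction is assumed below.

\subsection*{Organization of the paper}
Section \ref{sec:pre} contains the statement of the theorem and a few
elementary tools. In Section \ref{sec:app} we solve the approximating system
and derive its truncated form. In Section \ref{sec:main} we pass to the limit.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We set $\T=\R^3/\mathbb{Z}^3$. Integrals $\int$ and $\iint$ without limits are
over $\T$ and $(0,T)\times\T$. We write $L^p_tL^q_x$ for $L^p(0,T;L^q(\T))$,
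similarly for Sobolev spaces, and $L^p_{t,x}=L^p_tL^p_x$. Our conventions are
$(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and
$(\dive M)_i=\sum_j\partial_jM_{ij}$. The symmetric part of a matrix $M$ is
$M^s$, and $Du=(\nabla u)^s$, $Au=\nabla u-Du$. Functions
$\beta\in C_c^\infty(0,\infty)$ are extended by $\beta(0)=0$. The constants
$C,c>0$ depend only on $\gamma$, $T$ and the initial data. A constant $C_\beta$
may also depend on $\beta$.

\subsection{Weak solutions and the main result}
The data are measurable, with finite energy and finite BD entropy:
\begin{equation}\label{eq:data}
0\leq\rho^0\in L^\gamma(\T),\qquad
\nabla\rho^0,\ \nabla\sqrt{\rho^0},\ \sqrt{\rho^0}\,u^0\in L^2(\T).
\end{equation}
The energy is
\[
E(\rho,u)=\int\frac{\rho|u|^2}{2}+\frac{\rho^\gamma}{\gamma-1}
+\frac{|\nabla\rho|^2}{2}\,dx.
\]
We use the notion of solution of \cite{AS}, in which a tensor $\MT$ stands for
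$\rrho\,\nabla u$.

\begin{definition}\label{def:ws}
A weak solution of \eqref{eq:mass}--\eqref{eq:id} is a triple $(\rho,u,\MT)$,
$\rho\geq0$, with the following properties.
\begin{enumerate}
\item Integrability:
\begin{gather*}
\rho\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad
\rho^{\gamma/2}\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad\MT\in L^2_{t,x},\\
\rrho\,u,\ \nabla\rrho\in L^\infty_tL^2_x,\qquad
\rho u\in C([0,T);L^{3/2}_w(\T)),
\end{gather*}
where $w$ refers to the weak topology.
\item Continuity equation: for all $\phi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{eq:wmass}
\int\rho^0\phi(0)\,dx+\iint\rho\,\partial_t\phi+\rho u\cdot\nabla\phi\,dxdt=0.
\end{equation}
\item Momentum equation: for all $\psi\in C_c^\infty([0,T)\times\T;\R^3)$,
\begin{equation}\label{eq:wmom}
\int\rho^0u^0\cdot\psi(0)\,dx
+\iint\rho u\cdot\partial_t\psi+F:\nabla\psi-G\cdot\psi\,dxdt=0,
\end{equation}
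where
\[
F=\rho u\otimes u-\rrho\,\MT^s-\rho\Delta\rho\,\mathbb{I},\qquad
G=2\rho^{\gamma/2}\nabla\rho^{\gamma/2}+\Delta\rho\,\nabla\rho.
\]
\item Dissipation: for all $\phi\in C_c^\infty([0,T)\times\T)$,
\begin{equation}\label{eq:wdiss}
\iint\rho u\otimes\nabla\phi
+\big(\rrho\,\MT+2\rrho\,u\otimes\nabla\rrho\big)\phi\,dxdt=0.
\end{equation}
\item Energy inequality: for almost every $t\in(0,T)$,
\begin{equation}\label{eq:wen}
E(\rho,u)(t)+\int_0^t\!\!\int|\MT^s|^2\,dxds\leq E(\rho^0,u^0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Antonelli and Spirito \cite{AS}]\label{teo:main}
Let $\gamma>1$ and $0<T<\infty$. For all data satisfying \eqref{eq:data},
problem \eqref{eq:mass}--\eqref{eq:id} has a weak solution.
\end{theorem}

The next two remarks compare this statement with Definition 2.1 and Theorem 2.2
in the arXiv version of \cite{AS}.

\begin{remark}
We do not need the assumptions on $\log\rho^0$ and on $\rho^0u^0$ made there;
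neither does \cite{JP}. The condition $\nabla\rho^0\in L^2$ is implicit in
\cite{AS}, as part of the finiteness of the energy. It is also necessary,
because (1) and (2) imply $\rho(t)\weakto\rho^0$ in $H^1$ as $t\to0$.
\end{remark}

\begin{remark}
In \cite{AS} the kinetic energy is $\frac12|\Lambda|^2$ for some $\Lambda$ with
$\rrho\,\Lambda=\rho u$, and the initial kinetic energy appears without the
factor $\frac12$. Thus \eqref{eq:wen} gives that inequality with
$\Lambda=\rrho\,u$. The dissipation integral is printed there without limits,
after a supremum in $t$, and has to be read as an integral over $(0,t)$. With
$(0,T)$ in its place, letting $t\to0$ would force $\MT^s=0$ whenever $u^0=0$,
so that no fluid released from rest could deform.
\end{remark}

\subsection{The truncation}
Fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$, $\chi(0)=1$ and
$|\chi'|\leq1$. For $\delta>0$ let $\beta_\delta(s)=\chi(\delta\log s)$. Then
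$\beta_\delta\in C_c^\infty(0,\infty)$, and for every $s>0$
\begin{equation}\label{eq:beta}
0\leq\beta_\delta(s)\leq1,\qquad|s\beta_\delta'(s)|\leq\delta,\qquad
\lim_{\delta\to0}\beta_\delta(s)=1.
\end{equation}

\subsection{Trigonometric polynomials}
Let $X_N$ be the space of real trigonometric polynomials of degree at most $N$
in each variable. Let $P_N$ be the $L^2$ projection onto $X_N$, applied
componentwise, and let $Q_N=I-P_N$. These operators are symmetric and commute
with derivatives. The Cauchy-Schwarz inequality for the Fourier series gives
\begin{equation}\label{eq:bern}
\|f\|_{L^\infty}\leq CN^{3/2}\|f\|_{L^2}\qquad\text{for }f\in X_N.
\end{equation}
The Sobolev embeddings $W^{1,3/2}(\T)\subset H^{1/2}(\T)\subset L^3(\T)$ and
Parseval's identity give
\begin{equation}\label{eq:tail}
\|Q_Nf\|_{L^3}\leq CN^{-1/2}\|f\|_{H^1},\qquad
\|Q_Nf\|_{L^2}\leq CN^{-1/2}\|f\|_{W^{1,3/2}}.
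\end{equation}
We will use the following simple form of the Aubin-Lions lemma.

\begin{lemma}\label{lem:AL}
Let $\{f_n\}$ be bounded in $L^2_tW^{1,3/2}_x$. Suppose that, for every
trigonometric polynomial $\psi$, the functions
$t\mapsto\int f_n(t)\cdot\psi\,dx$ form a precompact sequence in $L^2(0,T)$.
Then $\{f_n\}$ is precompact in $L^2_{t,x}$.
\end{lemma}

\begin{proof}
For each $M$, the sequence $\{P_Mf_n\}_n$ is precompact in $L^2_{t,x}$ by
assumption. By \eqref{eq:tail}, $\sup_n\|Q_Mf_n\|_{L^2_{t,x}}\to0$ as
$M\to\infty$. Hence $\{f_n\}$ is totally bounded.
\end{proof}

\section{The approximating system and its properties}\label{sec:app}

The approximation has one parameter, an integer $n\geq1$. Set
\[
N=n^6,\qquad B_n(s)=e^{2n-n^2s},\qquad H_n(s)=\frac{s^\gamma}{\gamma-1}+B_n(s).
\]
We look for $\rn(t)\in X_N$ with $\rn>0$, and $m_n(t)\in X_N^3$, such that
\begin{equation}\label{eq:app}
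\partial_t\rn+\dive m_n=0,\qquad P_NR_n=0,
\end{equation}
where $u_n=m_n/\rn$ and
\begin{equation}\label{eq:R}
R_n=\partial_tu_n+u_n\cdot\nabla u_n+\nabla\big(H_n'(\rn)-\Delta\rn\big)
-\frac{1}{\rn}\dive(\rn Du_n).
\end{equation}
We write $w_n=u_n+\nabla\log\rn$ and
$E_n(\rho,v)=E(\rho,v)+\int B_n(\rho)\,dx$.

Let $K_N\in X_N$ be the product of the one-dimensional Fej\'er kernels. It is a
nonnegative approximate identity with integral one. The initial data are
\begin{equation}\label{eq:idapp}
\rn^0=K_N*\rho^0+\frac3n,\qquad m_n^0=K_N*(\rho^0u^0).
\end{equation}
Then $\rn^0\to\rho^0$ in $H^1\cap L^\gamma$, $m_n^0\to\rho^0u^0$ in $L^1$, and
$B_n(\rn^0)\leq e^{-n}$. For $g\in L^2$, the Cauchy-Schwarz inequality gives
\[
\int\frac{|K_N*(\sqrt{\rho^0}\,g)|^2}{\rn^0}\,dx
\leq\int K_N*|g|^2\,dx=\int|g|^2\,dx.
\]
Taking $g=\sqrt{\rho^0}u^0$ and $g=\sqrt{\rho^0}u^0+2\nabla\sqrt{\rho^0}$, we
find that the initial values $u_n^0$, $w_n^0$ satisfy
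\begin{equation}\label{eq:init}
\limsup_{n\to\infty}E_n(\rn^0,u_n^0)\leq E(\rho^0,u^0),\qquad
E_n(\rn^0,u_n^0)+E_n(\rn^0,w_n^0)\leq C.
\end{equation}

\begin{theorem}\label{teo:app}
For all large $n$, problem \eqref{eq:app}--\eqref{eq:idapp} has a smooth
solution on $[0,\infty)\times\T$. It satisfies $\rn\geq1/n$ and
\begin{align}
&\frac{d}{dt}E_n(\rn,u_n)+\int\rn|Du_n|^2\,dx=0,\label{eq:en}\\
&\frac{d}{dt}E_n(\rn,w_n)
+\int\rn|Au_n|^2+H_n''(\rn)|\nabla\rn|^2+|\Delta\rn|^2\,dx=0.\label{eq:bd}
\end{align}
\end{theorem}

\begin{proof}
We omit the index $n$ on the unknowns.

\smallskip\noindent 1) {\em Local existence.}
Let $U=\{(\rho,m)\in X_N\times X_N^3:\min\rho>0\}$, an open subset of a
finite-dimensional space. The first equation in \eqref{eq:app} gives
$\partial_tu=\rho^{-1}\partial_tm+\rho^{-2}m\dive m$. The second one therefore
prescribes $P_N(\rho^{-1}\partial_tm)$ as a smooth function of $(\rho,m)\in U$.
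The operator $v\mapsto P_N(\rho^{-1}v)$ is positive definite on $X_N^3$ and
depends smoothly on $\rho$. Hence \eqref{eq:app} is an ordinary differential
equation with a smooth vector field on $U$. We consider its maximal solution.

\smallskip\noindent 2) {\em The two identities.}
Put $\mu=H_n'(\rho)-\Delta\rho$. The continuity equation holds pointwise, so
for every smooth field $v$
\begin{equation}\label{eq:dE}
\frac{d}{dt}E_n(\rho,v)
=\int\rho v\cdot(\partial_tv+u\cdot\nabla v)+m\cdot\nabla\mu\,dx.
\end{equation}
Since $m\in X_N^3$, we have $\int R\cdot m\,dx=0$. By \eqref{eq:dE} with $v=u$,
this is \eqref{eq:en}.

Next, the gradient of $(\partial_t+u\cdot\nabla)\log\rho=-\dive u$ reads
\[
(\partial_t+u\cdot\nabla)\nabla\log\rho=-\frac1\rho\dive\big(\rho(\nabla u)^T\big).
\]
As $Du-(\nabla u)^T=Au$, it follows that
\[
R=\partial_tw+u\cdot\nabla w+\nabla\mu-\frac1\rho\dive(\rho Au).
\]
Since $\rho w=m+\nabla\rho\in X_N^3$, we have $\int R\cdot\rho w\,dx=0$. By
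\eqref{eq:dE} with $v=w$, this means
\[
\frac{d}{dt}E_n(\rho,w)+\int\rho Au:\nabla w+\nabla\rho\cdot\nabla\mu\,dx=0.
\]
Here $Au:\nabla w=|Au|^2$, because $\nabla^2\log\rho$ is symmetric. An
integration by parts in the last term gives \eqref{eq:bd}.

\smallskip\noindent 3) {\em Lower bound and global existence.}
By \eqref{eq:en} and \eqref{eq:init}, $E_n(\rho,u)\leq C$ as long as the
solution exists. Then \eqref{eq:bern} gives
$\|\nabla\rho\|_{L^\infty}\leq Cn^9$. Suppose that $\rho(t,x_0)\leq1/n$ at some
point. Then $\rho(t,\cdot)\leq3/(2n)$ on a ball of radius $cn^{-10}$, so
\[
C\geq\int B_n(\rho(t))\,dx\geq c\,n^{-30}e^{n/2}.
\]
This is false for large $n$. For such $n$ we thus have $\rho\geq1/n$. Moreover,
$\|\rho\|_{L^1}$ is constant in time and
$\|m\|_{L^1}^2\leq2\|\rho\|_{L^1}E_n(\rho,u)$. The solution stays in a compact
subset of $U$, and so it is global.
\end{proof}

From now on $n$ is large enough for Theorem \ref{teo:app} to apply. To state
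the truncated equations, let $\Lambda_n=\rrn\,u_n$, $\MT_n=\rrn\,\nabla u_n$
and
\begin{align*}
F_n&=\Lambda_n\otimes\Lambda_n-\rrn\,\MT_n^s-\rn\Delta\rn\,\mathbb{I},\\
G_n&=2\rn^{\gamma/2}\nabla\rn^{\gamma/2}+\Delta\rn\nabla\rn
+\rn B_n''(\rn)\nabla\rn,\\
W_n&=\Lambda_n\tr\MT_n+2\MT_n^s\nabla\rrn+\Delta\rn\nabla\rn.
\end{align*}

\begin{lemma}\label{lem:trunc}
For every $\beta\in C_c^\infty(0,\infty)$ we have, pointwise,
\begin{gather}
\partial_t\big(\beta(\rn)m_n\big)+\dive\big(\beta(\rn)F_n\big)+\beta(\rn)G_n
=\rn\beta(\rn)R_n-\rn\beta'(\rn)W_n,\label{eq:tmom}\\
\nabla\big(\beta(\rn)m_n\big)
-\beta(\rn)\big(\rrn\,\MT_n+2\Lambda_n\otimes\nabla\rrn\big)
=2\rn\beta'(\rn)\,\Lambda_n\otimes\nabla\rrn.\label{eq:tdiss}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:R} and the continuity equation,
$\partial_tm_n+\dive F_n+G_n=\rn R_n$. Multiply this by $\beta(\rn)$. Moving
the factor inside the derivatives adds
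$\beta'(\rn)(m_n\partial_t\rn+F_n\nabla\rn)$ to the right-hand side. Since
$\partial_t\rn+u_n\cdot\nabla\rn=-\rn\dive u_n$,
\[
m_n\partial_t\rn+F_n\nabla\rn
=-\rn\big(m_n\dive u_n+Du_n\nabla\rn+\Delta\rn\nabla\rn\big)=-\rn W_n.
\]
This proves \eqref{eq:tmom}. Identity \eqref{eq:tdiss} is the product rule for
$\beta(\rn)\rn u_n$.
\end{proof}

\section{Global existence of weak solutions}\label{sec:main}

\subsection{Bounds independent of \texorpdfstring{$n$}{n}}
We have $2\nabla\rrn=\rrn(w_n-u_n)$ and
\[
H_n''(\rn)|\nabla\rn|^2
=\frac4\gamma|\nabla\rn^{\gamma/2}|^2+4\big|\nabla\sqrt{B_n(\rn)}\big|^2.
\]
Hence \eqref{eq:init}, \eqref{eq:en}, \eqref{eq:bd} and conservation of mass
give
\begin{equation}\label{eq:ub1}
\begin{aligned}
&\|\Lambda_n\|_{L^\infty_tL^2_x}+\|\nabla\rrn\|_{L^\infty_tL^2_x}
+\|\rn\|_{L^\infty_tH^1_x}+\|\rn^{\gamma/2}\|_{L^\infty_tL^2_x}\leq C,\\
&\|\MT_n\|_{L^2_{t,x}}+\|\rn\|_{L^2_tH^2_x}+\|\rn^{\gamma/2}\|_{L^2_tH^1_x}
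+\big\|\sqrt{B_n(\rn)}\big\|_{L^2_tH^1_x}\leq C.
\end{aligned}
\end{equation}
By the embedding $H^1\subset L^6$ and H\"older's inequality,
\begin{equation}\label{eq:ub2}
\|\nabla\rn\|_{L^2_tL^6_x}
+\big\|(|\Lambda_n|+|\nabla\rn|)\,|\nabla\rn|\big\|_{L^2_tL^{3/2}_x}
+\|W_n\|_{L^1_{t,x}}\leq C.
\end{equation}
If $\beta\in C_c^\infty(0,\infty)$, then $B_n''=n^4B_n\to0$ uniformly on the
support of $\beta$. Therefore
\begin{equation}\label{eq:ub3}
\beta(\rn)\rn B_n''(\rn)\nabla\rn\to0\ \text{ in }L^2_{t,x},\qquad
\|\beta(\rn)F_n\|_{L^1_{t,x}}+\|\beta(\rn)G_n\|_{L^1_{t,x}}\leq C_\beta.
\end{equation}

The remaining term in \eqref{eq:tmom} is the projection error. It is small
because $R_n$ contains only frequencies above $N$.

\begin{lemma}\label{lem:res}
For $\beta\in C_c^\infty(0,\infty)$, $\psi\in C^\infty(\T;\R^3)$ and
$t\in[0,T]$,
\begin{equation}\label{eq:res}
\Big|\int_0^t\!\!\int\rn\beta(\rn)R_n\cdot\psi\,dxds\Big|
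\leq\frac{C_\beta}{n}\|\psi\|_{C^2}.
\end{equation}
Consequently $\iint\rn\beta(\rn)R_n\cdot\psi\,dxdt\to0$ for every
$\psi\in C_c^\infty([0,T)\times\T;\R^3)$.
\end{lemma}

\begin{proof}
We omit the index $n$ on the unknowns and write
\[
R=\partial_tu-\dive Du-\nabla\Delta\rho+Y,\qquad
Y=u\cdot\nabla u-\rho^{-1}Du\,\nabla\rho+H_n''(\rho)\nabla\rho.
\]
Since $\rho\geq1/n$, we have
$H_n''(\rho)\leq\gamma n^2\rho^\gamma+n^4B_n(\rho)$, and \eqref{eq:ub1} yields
\[
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tH^1_x}\leq Cn^{1/2},\qquad
\big\|\sqrt{H_n''(\rho)}\big\|_{L^2_tL^6_x}\leq Cn^2.
\]
Using also \eqref{eq:ub2} and \eqref{eq:bd}, we obtain
\begin{align*}
\|Y\|_{L^1_tL^{3/2}_x}
&\leq\big(\|u\|_{L^2_tL^6_x}+n\|\nabla\rho\|_{L^2_tL^6_x}\big)
\|\nabla u\|_{L^2_{t,x}}\\
&\quad+\big\|\sqrt{H_n''(\rho)}\big\|_{L^2_tL^6_x}
\big\|\sqrt{H_n''(\rho)}\,\nabla\rho\big\|_{L^2_{t,x}}\leq Cn^2.
\end{align*}
Assume $\|\psi\|_{C^2}\leq1$ and let $\Phi=\rho\beta(\rho)\psi$. Because
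$\partial_t\rho=-\rho\dive u-u\cdot\nabla\rho$ and $\beta$ has compact support
in $(0,\infty)$,
\begin{gather*}
|\Phi|+|\nabla\Phi|\leq C_\beta(1+|\nabla\rho|),\\
|\partial_t\Phi|+|\nabla^2\Phi|\leq
C_\beta\big(1+|\MT|+|\nabla^2\rho|+(|\Lambda|+|\nabla\rho|)|\nabla\rho|\big).
\end{gather*}
By \eqref{eq:ub1} and \eqref{eq:ub2}, it follows that
\[
\|\Phi\|_{L^\infty_tH^1_x}
+\|\partial_t\Phi+\dive D\Phi\|_{L^2_tL^{3/2}_x}\leq C_\beta.
\]
Now $R=Q_NR$ by \eqref{eq:app}, and $Q_N\nabla\Delta\rho=0$. Integration by
parts gives
\begin{align*}
\int_0^t\!\!\int R\cdot\Phi\,dxds
&=\Big[\int u\cdot Q_N\Phi\,dx\Big]_0^t
-\int_0^t\!\!\int Q_Nu\cdot(\partial_t\Phi+\dive D\Phi)\,dxds\\
&\quad+\int_0^t\!\!\int Y\cdot Q_N\Phi\,dxds.
\end{align*}
In each term we estimate the factor containing $Q_N$ in $L^3(\T)$ by
\eqref{eq:tail}, and the other factor in $L^{3/2}(\T)$. The total is at most
\[
C_\beta N^{-1/2}\big(\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^2_tH^1_x}
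+\|Y\|_{L^1_tL^{3/2}_x}\big)\leq C_\beta\,n^{-3}n^2.
\]
This is \eqref{eq:res}. For the last assertion, write
$\psi(s)=-\int_s^T\partial_t\psi(t)\,dt$, exchange the two time integrals, and
apply \eqref{eq:res} to $\partial_t\psi(t)$ for each $t$.
\end{proof}

\subsection{Convergence Lemma}

\begin{lemma}\label{lem:conv}
There are $\rho\geq0$, $\bar\Lambda$, $\MT$ and a subsequence, not relabelled,
with the following properties.
\begin{enumerate}
\item $\rn\to\rho$ in $L^2_tH^1_x$ and almost everywhere, and weakly in
$L^2_{t,x}$
\begin{equation}\label{eq:weak}
\big(\Lambda_n,\MT_n,\Delta\rn,\nabla\rrn,\nabla\rn^{\gamma/2}\big)\weakto
\big(\bar\Lambda,\MT,\Delta\rho,\nabla\rrho,\nabla\rho^{\gamma/2}\big).
\end{equation}
\item Set $u=\bar\Lambda/\rrho$ on $\{\rho>0\}$ and $u=0$ on $\{\rho=0\}$. For
every $\beta\in C_c^\infty(0,\infty)$, strongly in $L^2_{t,x}$
\begin{equation}\label{eq:strong}
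\beta(\rn)\to\beta(\rho),\qquad
\beta(\rn)\nabla\rn\to\beta(\rho)\nabla\rho,\qquad
\beta(\rn)\Lambda_n\to\beta(\rho)\rrho\,u.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) The sequence $m_n=\rrn\Lambda_n$ is bounded in $L^\infty_tL^1_x$. By the
continuity equation, each Fourier coefficient of $\rn$ is bounded in
$W^{1,\infty}(0,T)$. By \eqref{eq:ub1}, Lemma \ref{lem:AL} applies to $\rn$ and
to $\nabla\rn$, which gives the strong convergence along a subsequence. A
further extraction gives \eqref{eq:weak}. Indeed, $\rrn$ and $\rn^{\gamma/2}$
are bounded in $L^2_tH^1_x$, and their weak limits are identified by the
convergence almost everywhere.

\smallskip\noindent
2) The first two limits follow from part 1) and dominated convergence. For the
third, consider $f_n=\beta(\rn)m_n$. We have
\[
|f_n|+|\nabla f_n|\leq
C_\beta\big(|\Lambda_n|+|\MT_n|+|\Lambda_n||\nabla\rn|\big),
\]
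so $\{f_n\}$ is bounded in $L^2_tW^{1,3/2}_x$. If $\psi$ is a trigonometric
polynomial, then \eqref{eq:tmom} and \eqref{eq:res} give, uniformly in $t$,
\begin{align*}
\int f_n(t)\cdot\psi\,dx&=\int f_n(0)\cdot\psi\,dx+O(1/n)\\
&\quad+\int_0^t\!\!\int\beta(\rn)\big(F_n:\nabla\psi-G_n\cdot\psi\big)
-\rn\beta'(\rn)W_n\cdot\psi\,dxds.
\end{align*}
Apart from the term $O(1/n)$, the right-hand side is bounded in $W^{1,1}(0,T)$
by \eqref{eq:ub2} and \eqref{eq:ub3}. This space embeds compactly in
$L^2(0,T)$. By Lemma \ref{lem:AL}, $\{\beta(\rn)m_n\}$ is precompact in
$L^2_{t,x}$.

Replacing $\beta(s)$ by $\beta(s)/\sqrt s$, we see that
$\{\beta(\rn)\Lambda_n\}$ is precompact in $L^2_{t,x}$ too. By \eqref{eq:weak}
and the first limit in \eqref{eq:strong}, this sequence converges in
distributions to $\beta(\rho)\bar\Lambda=\beta(\rho)\rrho\,u$. It therefore
converges strongly, without any further extraction.
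\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{teo:main}]
We check that the triple $(\rho,u,\MT)$ of Lemma \ref{lem:conv} satisfies
Definition \ref{def:ws}. By construction,
\[
\rho u=\rrho\,\bar\Lambda,\qquad|\rrho\,u|\leq|\bar\Lambda|.
\]
The integrability conditions follow from \eqref{eq:ub1} by weak lower
semicontinuity. The time continuity of $\rho u$ is proved in step 2.

\smallskip\noindent 1) {\em Continuity equation.}
Since $\rrn\to\rrho$ in $L^2_{t,x}$, we have $m_n=\rrn\Lambda_n\weakto\rho u$
in $L^1_{t,x}$. Passing to the limit in the first equation of \eqref{eq:app}
gives \eqref{eq:wmass}.

\smallskip\noindent 2) {\em Momentum equation.}
For fixed $\beta\in C_c^\infty(0,\infty)$ we claim that
\begin{equation}\label{eq:FG}
\beta(\rn)F_n\weakto\beta(\rho)F,\qquad\beta(\rn)G_n\weakto\beta(\rho)G
\qquad\text{in }L^1_{t,x}.
\end{equation}
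The penalty term tends to zero by \eqref{eq:ub3}. Up to constant factors, the
other terms are
\begin{gather*}
[\beta(\rn)\Lambda_n]\otimes\Lambda_n,\qquad[\beta(\rn)\rrn]\,\MT_n^s,\qquad
[\beta(\rn)\rn]\,\Delta\rn,\\
[\beta(\rn)\rn^{\gamma/2}]\,\nabla\rn^{\gamma/2},\qquad
[\beta(\rn)\nabla\rn]\,\Delta\rn.
\end{gather*}
Each bracket converges strongly in $L^2_{t,x}$ by \eqref{eq:strong}, since
$s^a\beta(s)$ belongs to $C_c^\infty(0,\infty)$ for every $a$. The other factor
converges weakly by \eqref{eq:weak}. In particular, the first product tends to
$\beta(\rho)\rrho\,u\otimes\bar\Lambda=\beta(\rho)\rho u\otimes u$. This proves
\eqref{eq:FG}.

Take $\beta=\beta_\delta$ in \eqref{eq:tmom}, test with
$\psi\in C_c^\infty([0,T)\times\T;\R^3)$, and let $n\to\infty$ with $\delta$
fixed. On the left we use \eqref{eq:strong}, \eqref{eq:FG} and the convergence
$\beta_\delta(\rn^0)m_n^0\to\beta_\delta(\rho^0)\rho^0u^0$ in $L^1$. On the
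right, the term with $R_n$ tends to zero by Lemma \ref{lem:res}, while
$\|\rn\beta_\delta'(\rn)W_n\|_{L^1_{t,x}}\leq C\delta$ by \eqref{eq:beta} and
\eqref{eq:ub2}. We obtain
\begin{multline*}
\Big|\int\beta_\delta(\rho^0)\rho^0u^0\cdot\psi(0)\,dx\\
+\iint\beta_\delta(\rho)
\big(\rho u\cdot\partial_t\psi+F:\nabla\psi-G\cdot\psi\big)\,dxdt\Big|
\leq C\delta\|\psi\|_{L^\infty},
\end{multline*}
with $C$ independent of $\delta$. The functions $\rho u$, $F$ and $G$ are
integrable. They vanish almost everywhere on $\{\rho=0\}$; for $G$, recall that
$\nabla\rho=2\rrho\,\nabla\rrho$. Likewise $\rho^0u^0$ is integrable and
vanishes on $\{\rho^0=0\}$. Letting $\delta\to0$, we get \eqref{eq:wmom} from
\eqref{eq:beta} and dominated convergence.

By \eqref{eq:wmom}, the function $t\mapsto\int\rho u\cdot\psi\,dx$ belongs to
$W^{1,1}(0,T)$ for every $\psi\in C^\infty(\T;\R^3)$. Also
$\rho u\in L^\infty_tL^{3/2}_x$, because $\rrho\in L^\infty_tL^6_x$. Smooth
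functions are dense in $L^3$, so $\rho u$ has a representative in
$C([0,T];L^{3/2}_w(\T))$.

\smallskip\noindent 3) {\em Dissipation.}
Take $\beta=\beta_\delta$ in \eqref{eq:tdiss}. By \eqref{eq:beta} and
\eqref{eq:ub1}, the right-hand side has norm at most $C\delta$ in $L^1_{t,x}$.
Test with $\phi\in C_c^\infty([0,T)\times\T)$ and let $n\to\infty$. By
\eqref{eq:weak} and \eqref{eq:strong},
\[
\Big|\iint\beta_\delta(\rho)\Big(\rho u\otimes\nabla\phi
+\big(\rrho\,\MT+2\rrho\,u\otimes\nabla\rrho\big)\phi\Big)\,dxdt\Big|
\leq C\delta\|\phi\|_{L^\infty}.
\]
The factor multiplying $\beta_\delta(\rho)$ is integrable and vanishes on
$\{\rho=0\}$. Letting $\delta\to0$ gives \eqref{eq:wdiss}.

\smallskip\noindent 4) {\em Energy inequality.}
Let $0<t<t+h<T$. From \eqref{eq:en} and $B_n\geq0$,
\[
\frac1h\int_t^{t+h}E(\rn,u_n)\,ds+\int_0^t\!\!\int|\MT_n^s|^2\,dxds
\leq E_n(\rn^0,u_n^0).
\]
We let $n\to\infty$, using weak lower semicontinuity for the quadratic terms,
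Fatou's lemma for $\rn^\gamma$, and \eqref{eq:init}. Since
$\rho|u|^2\leq|\bar\Lambda|^2$, we get
\[
\frac1h\int_t^{t+h}E(\rho,u)\,ds+\int_0^t\!\!\int|\MT^s|^2\,dxds
\leq E(\rho^0,u^0).
\]
As $h\to0$, this gives \eqref{eq:wen} at every Lebesgue point $t$ of
$E(\rho,u)$.
\end{proof}

\end{document}
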